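\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\medskip\noindent\emph{#1 ---\;}}{\hfill\textbf{Q.E.D.}\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\e}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hyp}[1]{\textup{$(\mathbf{H}_{\mathrm{#1}})$}}
\newcommand{\SCR}{\textup{\textbf{(SCR)}}}
\newcommand{\LCR}{\textup{\textbf{(LCR)}}}
\newcommand{\head}[1]{\bigskip\noindent\textit{#1 ---}}
\newcommand{\step}[2]{\medskip\noindent\textbf{(#1)} \textit{#2}}
\newcommand{\assume}[2]{\medskip\noindent\hyp{#1} --- \emph{#2}}

\begin{document}

\title{Comparison Results and Counterexamples for Degenerate Parabolic Equations with Ventcell Boundary Conditions}
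\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the comparison of semicontinuous viscosity sub and supersolutions of fully nonlinear parabolic equations with Ventcell boundary conditions. The results of Barles and Chasseigne require normal coercivity and two quasiconvexity assumptions in the first-order case, and strict normal ellipticity in the second-order case. $(i)$ We remove both quasiconvexity assumptions. $(ii)$ We prove comparison for two classes of second-order equations which may degenerate in the normal direction. One contains all Lipschitz, constant-coefficient operators in a half-space. The other consists of Bellman--Isaacs equations whose linear operators have a locally constant Fichera type. $(iii)$ We show that the standard structure conditions alone are not sufficient: comparison fails for a linear problem with $C^\infty$ coefficients in a half-plane, and a first-order problem in dimension three has a continuum of continuous solutions.
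\end{abstract}

\section{Introduction}

In the theory of viscosity solutions, uniqueness, continuity of Perron's solution and convergence of approximations all follow from a \emph{strong comparison result}, \SCR{} for short: a bounded upper semicontinuous subsolution stays below a bounded lower semicontinuous supersolution if it does so initially. We refer to the User's guide \cite{CIL}. We are concerned with this property for
\begin{equation}\label{Eqn}
u_t+F(x,t,Du,D^2u)=0\quad\text{in }\Omega\times(0,T),
\end{equation}
where $F$ is degenerate elliptic, together with a Ventcell boundary condition. In the half-space $\Omega=\{x=(x',x_N)\in\R^N:x_N>0\}$, $N\ge2$, this condition reads
\begin{equation}\label{Vbc}
-u_{x_N}+G(x',t,D_{x'}u,D^2_{x'x'}u)=0\quad\text{on }\partial\Omega\times(0,T).
\end{equation}
It is understood in the relaxed sense: at a boundary point, a test-function has to satisfy the inequality given by \eqref{Eqn} or the one given by \eqref{Vbc}.

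\head{The literature}
If $G$ does not depend on second derivatives, \eqref{Vbc} is a Neumann condition. Then \SCR{} holds without convexity or nondegeneracy assumptions on $F$; see Lions \cite{Li}, Ishii \cite{Is} and Barles \cite{Ba}. Linear Ventcell problems have long been studied by probabilistic methods, for instance in \cite{Wa,TW,Ca}.

For nonlinear Ventcell problems, the only \SCR{} we know of is that of Barles and Chasseigne \cite[Theorems 4.1 and 4.2]{BC}. Besides the standard conditions \hyp{Gen} and \hyp{Cont} recalled below, they assume one of the following.
\begin{enumerate}
\item $F$ is of first order, coercive in $p_N$ and quasiconvex in $p$, and $G$ is quasiconvex in the Hessian.
\item $F$ is strongly elliptic in the normal direction, in the sense of their hypothesis \hyp{NSE}.
\end{enumerate}
They ask to what extent these additional assumptions are necessary.

\head{The aim of this article}
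We first show that quasiconvexity is not needed, either for $F$ or for $G$. We also obtain \SCR{} for second-order equations which are neither coercive nor elliptic in the normal direction. This covers $u_t+F(Du,D^2u)=f(x,t)$ in a half-space, for every Lipschitz, degenerate elliptic $F$. It also covers Bellman--Isaacs equations in smooth domains in which some controls diffuse across the boundary, others drift across it, and others are tangent to it. In all these results, $G$ satisfies only the standard conditions.

One would like to go further and assume nothing beyond \hyp{Gen} and \hyp{Cont}, as in the Neumann case. We prove that this statement is false in every dimension $N\ge2$. The reason can be seen on $u_t+c(x',t)u_{x_N}=0$, $c\ge0$, with $-u_{x_N}-\Delta_{x'}u=0$. Formally, the trace of $u$ solves $u_t=c\,\Delta_{x'}u$. Comparison for this equation calls for regularity of $\sqrt c$, whereas \hyp{Cont} only controls $c$. Accordingly, our hypotheses bear on the way the normal part of $F$ \emph{varies along the boundary}.

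\head{The difficulty and the strategy}
The matrices given by the Jensen--Ishii Lemma cannot be read on the test-function, so one does not know which normal slope rules out the boundary condition. Like \cite{BC}, we use the twin blow-up of Forcadel, Imbert and Monneau \cite{FIM1,FIM2}. The anisotropic scaling and the penalization by $|x_N-y_N|$ are taken from \cite{BC}.

The new point is to select points of twice differentiability of the two \emph{traces} before blowing up. The rescaled traces then converge to quadratic forms. A modification of test-functions shows that their Hessians may be inserted in $G$, whatever the Hessian of the test-function is. Thus the Ventcell condition becomes a Neumann condition with constant data, which is handled by the classical argument of \cite{Li}.

\head{Organization}
Section~\ref{prelim} contains the hypotheses and the localization, and Section~\ref{statements} the results. The blow-up is carried out in Section~\ref{JI}, and the two comparison proofs are completed in Sections~\ref{case1} and~\ref{case2}. Section~\ref{counter} gives the counterexamples, and Section~\ref{open} lists what remains open.

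\section{Preliminaries}\label{prelim}

Unless otherwise stated, $\Omega$ is the half-space. We write $p=(p',p_N)$, and $X'$ is the upper left $(N-1)\times(N-1)$ block of a symmetric matrix $X\in\mathcal S^N$. For $\alpha>0$, the notation $X\preceq_\alpha Y$ means
\[
X\xi\cdot\xi-Y\zeta\cdot\zeta\le\alpha|\xi-\zeta|^2\quad\text{for all }\xi,\zeta .
\]
We write $X\preceq^T_\alpha Y$ if this inequality is only required when $\xi_N=\zeta_N$.

\subsection{Hypotheses}

The first two hypotheses are the basic ones of \cite{BC} in the flat case. In both, $H$ stands for $F$ or $G$.

\assume{Gen}{General assumptions.}
$H(x,t,p,X)$ is continuous, nonincreasing in $X$, and Lipschitz continuous in $(p,X)$ uniformly in $(x,t)$.

\assume{Cont}{Continuity.}
For each bounded set of points $(x,t)$, $(y,s)$ there is a modulus $\omega$ such that, with $\ell=|(x,t)-(y,s)|$,
\[
H(y,s,p,Y)-H(x,t,p,X)\le\omega\big(\ell(1+|p|)+\alpha\ell^2\big)\quad\text{if }X\preceq_\alpha Y.
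\]

The next two hypotheses concern $F$ only, in a neighborhood of a given point of $\partial\Omega\times(0,T)$.

\assume{Tan}{Tangential continuity.}
There is a modulus $\omega$ such that
\[
F(y,s,p,Y)-F(x,t,p,X)\le\omega\big(\ell(1+|a|+|p'|)+\alpha\ell^2\big)
\]
whenever $x_N=y_N$, $X\preceq_\alpha^TY$ and $a+F(x,t,p,X)\le0\le a+F(y,s,p,Y)$.

\assume{Fic}{Bellman--Isaacs operators of constant Fichera type.}
We have
\[
F(x,t,p,X)=\sup_i\inf_j\big\{-\Tr(\sigma^{ij}\,{}^t\sigma^{ij}X)-b^{ij}\cdot p-f^{ij}\big\},
\]
where $\sigma^{ij}(x,t)$ is an $N\times k$ matrix with last row $\sigma_N^{ij}$. There is $\nu>0$ such that each pair $(i,j)$ is, throughout the neighborhood, of one of the following types:
\begin{itemize}
\item[(E)] elliptic: $|\sigma^{ij}_N|\ge\nu$;
\item[(T)] transversal: $\sigma^{ij}_N=x_N\hat\sigma^{ij}$ and $|b^{ij}_N|\ge\nu$;
\item[(C)] characteristic: $\sigma^{ij}_N=x_N\hat\sigma^{ij}$ and $b^{ij}_N=x_N\hat b^{ij}$.
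\end{itemize}
The functions $\sigma^{ij},b^{ij},\hat\sigma^{ij},\hat b^{ij}$ are bounded and Lipschitz continuous in $(x,t)$, and the $f^{ij}$ are bounded and uniformly continuous, all uniformly in $(i,j)$.

\medskip
The type, and the sign of $b_N^{ij}$ in (T), may depend on $(i,j)$. For a linear equation with $\sigma,b\in C^{1,1}$, \hyp{Fic} says that the class of a boundary point in Fichera's classification \cite{OR} is locally constant.

\subsection{Three classical tools}

Semijets $J^{2,\pm}$ and their closures $\bar J^{2,\pm}$ are taken in all the variables, time included, relative to the domain of the function.

\medskip\noindent\emph{The Jensen--Ishii Lemma} \cite[Theorem 3.2]{CIL}. Let $U$ and $-V$ be upper semicontinuous on locally compact sets, and let $\phi$ be $C^2$. At a local maximum point of $U(x)-V(y)-\phi(x,y)$, for every $\tau>0$, there are $(D_x\phi,A)\in\bar J^{2,+}U$ and $(-D_y\phi,B)\in\bar J^{2,-}V$ with $\operatorname{diag}(A,-B)\le D^2\phi+\tau I$.

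\medskip\noindent\emph{The theorems of Alexandrov and Jensen} \cite[Theorem A.2, Lemma A.3]{CIL}. A semiconvex function $W$ is twice differentiable almost everywhere. If it has a strict local maximum at $x_0$ and $\gamma>0$, then the points of $B(x_0,\gamma)$ at which $W(x)+q\cdot x$ has a local maximum for some $|q|\le\gamma$ form a set of positive measure.

\medskip\noindent\emph{Compactness for $\Gamma$-convergence} \cite[Proposition 8.1, Theorem 8.5]{DM}. Any sequence of functions $U_k$ on a separable metric space has a subsequence which \emph{hypo-converges} to an upper semicontinuous $U_0$ with values in $[-\infty,+\infty]$. This means that $\limsup U_k(x_k)\le U_0(x)$ whenever $x_k\to x$, and that $U_k(x_k)\to U_0(x)$ for at least one such sequence, called a recovery sequence.

\subsection{From local to global comparison}

A subsolution is \emph{strict} if, for some $\eta>0$, its viscosity inequalities hold with $-\eta$ in place of $0$, in both \eqref{Eqn} and \eqref{Vbc}. We say that the local comparison result \LCR{} holds at $(x_0,t_0)$ if $u-v$ cannot have a local maximum there when $u$ is a bounded strict subsolution and $v$ a bounded supersolution near this point. At interior points, \LCR{} is the classical consequence of \hyp{Gen} and \hyp{Cont}; see \cite{CIL}.

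\begin{proposition}\label{loc}
Assume \hyp{Gen} and \hyp{Cont}. If \LCR{} holds at every point of $\partial\Omega\times(0,T)$, then \SCR{} holds.
\end{proposition}

\begin{proof}
Let $d$ be bounded, with two bounded continuous derivatives, and equal to the distance to $\partial\Omega$ near $\partial\Omega$. Set
\[
u^\gamma=u-\gamma\Big((1+|x|^2)^{1/2}-k_1d(x)+k_2t+\frac1{T-t}\Big).
\]
If $k_1$ and then $k_2$ are large, \hyp{Gen} shows that $u^\gamma$ is a strict subsolution for all $\gamma>0$. Suppose that $u\le v$ at $t=0$ and that $u>v$ somewhere. For small $\gamma$, $u^\gamma-v$ attains its maximum at a time in $(0,T)$, which contradicts \LCR.
\end{proof}

\section{Statement of the Main Results}\label{statements}

\begin{theorem}\label{main}
Let $\Omega$ be the half-space and let $F,G$ satisfy \hyp{Gen} and \hyp{Cont}. Then \LCR{} holds at each boundary point near which $F$ satisfies \hyp{Tan} or \hyp{Fic}. If every point of $\partial\Omega\times(0,T)$ is of this kind, then \SCR{} holds for \eqref{Eqn}--\eqref{Vbc}.
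\end{theorem}

\begin{corollary}\label{cor}
Under \hyp{Gen} and \hyp{Cont}, \SCR{} holds in each of the following cases.
\begin{enumerate}
\item[$(i)$] $F$ is of first order and, near each point of $\partial\Omega\times(0,T)$, there are $\nu,C>0$ such that
\begin{equation}\label{NC}
|F(x,t,p)|\ge\nu|p_N|-C(1+|p'|).
\end{equation}
\item[$(ii)$] $F=F_1(x_N,p,X)+F_2(x,t,p',X')$, where $F_1,F_2$ satisfy \hyp{Gen} and \hyp{Cont}.
\end{enumerate}
\end{corollary}

\begin{proof}
We check \hyp{Tan}. In case $(i)$, $F(\cdot,\cdot,p)$ takes the value $-a$ on the segment from $(x,t)$ to $(y,s)$. Hence $|p_N|\le C(1+|a|+|p'|)$, and \hyp{Cont} gives the result. In case $(ii)$, $X\preceq_\alpha^TY$ implies both $X\le Y$ and $X'\preceq_\alpha Y'$.
\end{proof}

The normal coercivity of \cite{BC} is \eqref{NC} with $F$ in place of $|F|$. So $(i)$ contains their first-order theorem, without either quasiconvexity assumption.

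Consider next a domain of class $W^{4,\infty}$: its distance function $d$ agrees near $\partial\Omega$ with a $W^{4,\infty}(\Omega)$ function. Let $n=-Dd$. As in \cite[Section 2]{BC}, the boundary condition is
\begin{equation}\label{VbcG}
\G:=\tilde G\big(x,t,Du,D_T^2u+(Du\cdot n)D^2d\big)=0,
\end{equation}
where $D^2_Tu$ is the restriction of $D^2u$ to the tangent space. We assume that $\tilde G$ satisfies \hyp{Gen} and that $\tilde G(x,t,p+\lambda n,X)\ge\tilde G(x,t,p,X)+\bar c\lambda$ for $\lambda\ge0$, with $\bar c>0$.

\begin{theorem}\label{general}
Let $F$ satisfy \hyp{Gen} and \hyp{Cont}. Assume that near each point of $\partial\Omega\times(0,T)$ there are $C^2$ spatial coordinates, with $x_N=d$, in which $\G$ has the same sign as the left-hand side of \eqref{Vbc}. Assume that in these coordinates $F,G$ satisfy \hyp{Gen} and \hyp{Cont}, and that $F$ satisfies \hyp{Tan} or \hyp{Fic}. Then \SCR{} holds for \eqref{Eqn}--\eqref{VbcG}.
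\end{theorem}

\begin{proof}
Adding a multiple of $d$ to $u$ does not change the last argument of $\tilde G$. So the function $u^\gamma$ of Proposition~\ref{loc} is a subsolution for large $k_1,k_2$. After increasing $k_1$ by one and enlarging $k_2$, it is a strict subsolution in each chart. Apply Theorem~\ref{main}, whose first assertion is local, at a maximum point of $u^\gamma-v$.
\end{proof}

The reduction of $\G$ to the flat form is the subject of \cite[Section 2.2]{BC}. For a Bellman--Isaacs boundary operator with Lipschitz coefficients, it amounts to dividing each linear operator by the coefficient of its normal derivative. Conditions \eqref{NC} and \hyp{Fic} are intrinsic: $\sigma_N$ stands for ${}^t\sigma Dd$, and $b_N$ for $b\cdot Dd+\Tr(\sigma\,{}^t\sigma D^2d)$.

The last result shows that some additional hypothesis on $F$ is necessary.

\begin{theorem}\label{false}
Each of the following problems is set in a half-space and satisfies \hyp{Gen} and \hyp{Cont}.
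\begin{enumerate}
\item[$(i)$] Let $N\ge2$ and $T>1$. There is $c\in C^\infty(\R^2)$, bounded with all its derivatives, such that \SCR{} fails for
\[
u_t+c(x_1,t)u_{x_N}=0\ \text{ in }\Omega\times(0,T),\qquad -u_{x_N}-\Delta_{x'}u=0\ \text{ on }\partial\Omega\times(0,T).
\]
This problem has no bounded continuous solution with initial data $\sin^2x_1$.
\item[$(ii)$] Let $N=3$, $T=1$ and $G=-\lambda_{\max}(X')$. There is a first-order $F=F(x,p)$ for which \eqref{Eqn}--\eqref{Vbc} has a continuum of bounded continuous solutions with the same initial data.
\item[$(iii)$] Let $N=3$ and $T=1$. If $C$ is large, \SCR{} fails for
\[
F=\max\big\{\min(|x'|,1)(p_3-C),\ |p|-\Tr X-C\big\},\qquad G=-\Tr X'-C.
\]
\end{enumerate}
\end{theorem}

In $(i)$, the only part of \hyp{Fic} which fails is the constancy of the type. In $(iii)$, $F$ is convex and coercive in $p$, and all its controls but one are uniformly elliptic. Thus Corollary~\ref{cor}-$(i)$ does not extend to coercive second-order equations.

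\section{A Jensen--Ishii Lemma at the Boundary}\label{JI}

In Sections~\ref{JI}--\ref{case2} we write $z=(x',t)\in\R^N$ for the tangential variables and $r=x_N$. A second point is denoted by $(w,s)$. We suppose that \LCR{} fails at $(z_0,0)$ and look for a contradiction. The present section uses only \hyp{Gen} and \hyp{Cont}.

Subtract $|(z-z_0,r)|^4$ from $u$. Then $(z_0,0)$ is the only maximum point of $u-v$ in $\overline{\mathcal B}\times[0,r_0]$, where $\mathcal B$ is a small ball centered at $z_0$ and $r_0$ is as small as we wish. Call this maximum $M$. The subsolution is still strict. After adding a constant to $F$ and $G$, which preserves all the hypotheses, we may assume that the inequalities for $u$ hold with ``$\le-2\eta$'' and those for $v$ with ``$\ge2\eta$'', where $\eta>0$.

\subsection{Doubling of variables}

Let $K,\Lambda>0$ be constants to be fixed and let $\alpha$ be large. The symbol $o(1)$ refers to $\alpha\to\infty$. We use one of the normal penalizations
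\begin{equation}\label{psi}
\psi_1(r,s)=K\alpha|r-s|,\qquad
\psi_2(r,s)=\frac1\Lambda\log\Big(1+\Lambda K\alpha\frac{(r-s)^2}{r+s}\Big),
\end{equation}
with $\psi_2(0,0)=0$, and call it $\psi$. In both cases $0\le\psi\le K\alpha|r-s|$. For $z,w\in\R^N$ set
\[
u^\alpha(z,r)=\max_{\tilde z\in\overline{\mathcal B}}\Big(u(\tilde z,r)-\frac\alpha2|\tilde z-z|^2\Big),\qquad
v_\alpha(w,s)=\min_{\tilde w\in\overline{\mathcal B}}\Big(v(\tilde w,s)+\frac\alpha2|\tilde w-w|^2\Big).
\]

\begin{lemma}\label{point}
There are a point $(\bar z,\bar r,\bar w,\bar s)$ and quadratic polynomials $\ell_1(z)$, $\ell_2(w)$, with first and second derivatives at most $1/\alpha$ near $\bar z$ and $\bar w$ respectively, such that $U=u^\alpha-\ell_1$ and $V=v_\alpha+\ell_2$ have the following properties.
\begin{enumerate}
\item[$(i)$] $U(z,r)-V(w,s)-\frac\alpha2|z-w|^2-\psi(r,s)$ has a local maximum at $(\bar z,\bar r,\bar w,\bar s)$.
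\item[$(ii)$] The traces $U(\cdot,0)$ and $V(\cdot,0)$ are twice differentiable at $\bar z$ and $\bar w$ respectively.
\item[$(iii)$] $(\bar z,\bar r)$ and $(\bar w,\bar s)$ tend to $(z_0,0)$, and $\alpha|\bar z-\bar w|^2+\psi(\bar r,\bar s)=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\[
W(z,w)=\max_{0\le r,s\le r_0}\Big(u^\alpha(z,r)-v_\alpha(w,s)-\frac\alpha2|z-w|^2-\psi(r,s)\Big)
\]
is semiconvex. It attains its maximum, which is at least $M$, at some $(z^*,w^*)$. Apply Jensen's theorem to $W-\gamma|z-z^*|^2-\gamma|w-w^*|^2$ with $\gamma$ small. By Alexandrov's theorem for the two traces, we can pick a perturbed maximum point $(\bar z,\bar w)$ satisfying $(ii)$ and $W(\bar z,\bar w)\ge M-1/\alpha$. Any $(\bar r,\bar s)$ realizing $W(\bar z,\bar w)$ gives $(i)$. If $\tilde z,\tilde w$ realize the two convolutions at these points, then
\[
\frac\alpha2\big(|\tilde z-\bar z|^2+|\bar z-\bar w|^2+|\bar w-\tilde w|^2\big)+\psi(\bar r,\bar s)\le u(\tilde z,\bar r)-v(\tilde w,\bar s)-M+\frac1\alpha .
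\]
The right-hand side is bounded, so $|\tilde z-\tilde w|+|\bar r-\bar s|\to0$. Semicontinuity and the uniqueness of the maximum point of $u-v$ give $(iii)$.
\end{proof}

We now freeze the tangential variables. Set
\[
\bar P=(\bar p,\bar a)=\alpha(\bar z-\bar w)\in\R^{N-1}\times\R,\qquad \varrho=\frac{2|\bar P|+3}\alpha .
\]
Then $\alpha\varrho^2=o(1)$, and the closed ball $D$ of center $\bar z$ and radius $\varrho$ lies in $\mathcal B$ for large $\alpha$. Define
\[
F_-(r,\lambda,X)=\bar a+\min_{z\in D}F\big(z,r,(\bar p,\lambda),X\big),\qquad G_-(X')=\min_{z\in D}G(z,\bar p,X'),
\]
and define $F_+,G_+$ in the same way with a maximum. When a larger matrix is inserted, the irrelevant rows and columns are deleted. These functions satisfy \hyp{Gen} with the same constant as $F,G$. By \hyp{Cont},
\begin{gather}
F_\pm(s,\lambda,Y)\le F_\pm(r,\lambda,X)+\omega\big(|r-s|(1+|\bar P|+|\lambda|)+\beta|r-s|^2\big)\quad\text{if }X\preceq_\beta Y,\label{move}\\
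G_+(Y')\le G_-(X')+\omega(6\alpha\varrho^2)\quad\text{if }X'\preceq_\alpha Y'.\label{Gpm}
\end{gather}
An element of a semijet is written $(P,\lambda,A)$, where $P$ is the derivative in $z$, $\lambda$ is the derivative in $r$, and $A\in\mathcal S^{N+1}$.

\begin{lemma}\label{frozen}
Let $\alpha$ be large. If $(P,\lambda,A)\in\bar J^{2,+}U(z,r)$ with $(z,r,P)$ close enough to $(\bar z,\bar r,\bar P)$, then
\[
F_-(r,\lambda,A)\le-\eta,\qquad\text{or}\qquad r=0\ \text{ and }\ -\lambda+G_-(A)\le-\eta .
\]
If $(P,\lambda,B)\in\bar J^{2,-}V(w,s)$ with $(w,s,P)$ close enough to $(\bar w,\bar s,\bar P)$, then
\[
F_+(s,\lambda,B)\ge\eta,\qquad\text{or}\qquad s=0\ \text{ and }\ -\lambda+G_+(B)\ge\eta .
\]
\end{lemma}

\begin{proof}
Let $(P,\lambda,A)\in J^{2,+}u^\alpha(z,r)$ and let $\tilde z$ realize $u^\alpha(z,r)$. Varying $z$ with $\tilde z$ fixed gives $\tilde z=z+P/\alpha$, so $\tilde z\in D$ if $|z-\bar z|\le1/\alpha$ and $|P-\bar P|\le2$. Translating $z$ and $\tilde z$ together shows that $(P,\lambda,A)\in J^{2,+}u(\tilde z,r)$, also when $r=0$. By \hyp{Gen}, taking $\ell_1$ into account and replacing $P$ by $\bar P$ costs less than $\eta$. The statement passes to closures by continuity. The proof for $V$ is symmetric.
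\end{proof}

\begin{lemma}\label{smooth}
Let $K$ be larger than a constant depending only on $G$, and let $\alpha$ be large. If $(\bar r,\bar s)\ne(0,0)$ and $\psi$ is $C^2$ near this point, there are $X,Y\in\mathcal S^N$ such that
\begin{gather*}
F_-(\bar r,\psi_r,X)\le-\eta/2,\qquad F_+(\bar s,-\psi_s,Y)\ge\eta/2,\\
X\xi\cdot\xi-Y\zeta\cdot\zeta\le\alpha|\xi'-\zeta'|^2+D^2\psi\,(\xi_N,\zeta_N)\cdot(\xi_N,\zeta_N)\quad\text{for all }\xi,\zeta,
\end{gather*}
the derivatives of $\psi$ being taken at $(\bar r,\bar s)$.
\end{lemma}

\begin{proof}
The Jensen--Ishii Lemma gives jets $(\bar P,\psi_r,A)$ and $(\bar P,-\psi_s,B)$. Suppose that $\bar r=0<\bar s$. Then $\psi_r\le-K\alpha$; for $\psi_2$ this follows from $\psi_r=-3K\alpha e^{-\Lambda\psi}$ and $\psi=o(1)$. The tangential block of $A$ is at most $(\alpha+1)I$ and $|\bar P|\le\alpha$, so $G_-(A)\ge-C_0\alpha$ with $C_0$ depending only on $G$. If $K>C_0$, the boundary alternative of Lemma~\ref{frozen} fails. The case $\bar s=0<\bar r$ is symmetric. So both $F$-inequalities hold, and we take for $X,Y$ the spatial blocks of $A-\tau I$ and $B+\tau I$ with $\tau$ small.
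\end{proof}

\subsection{The case when both points are on the boundary}

The main step is that, in this case too, both interior inequalities can be obtained with a common normal slope.

\begin{proposition}\label{corner}
Let $\alpha$ be large and $\bar r=\bar s=0$. There is $\lambda\in\R$ such that, for every $R\ge0$, one can find $X,Y\in\mathcal S^N$ with
\begin{gather*}
F_-(0,\lambda,X)\le-\eta/2,\qquad F_+(0,\lambda,Y)\ge\eta/2,\\
X\xi\cdot\xi-Y\zeta\cdot\zeta\le\alpha|\xi'-\zeta'|^2-R\xi_N^2\quad\text{whenever }\xi_N=\zeta_N .
\end{gather*}
\end{proposition}

\begin{proof}
Here $\alpha$ is fixed, and $C$ depends only on the constant in \hyp{Gen}. By Lemma~\ref{point}, the two traces have gradient $\bar P$ at $\bar z$ and $\bar w$, and their Hessians satisfy $\mathsf X\preceq_\alpha\mathsf Y$. Set $\lambda_0=G_-(\mathsf X)$. By \eqref{Gpm}, for large $\alpha$,
\begin{equation}\label{lam0}
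G_+(\mathsf Y)\le\lambda_0+\eta/4 .
\end{equation}

\step{a}{The twin blow-up.} For $\delta_k\downarrow0$, set
\begin{align*}
U_k(z,r)&=\delta_k^{-2}\big(U(\bar z+\delta_kz,\delta_k^2r)-U(\bar z,0)-\delta_k\bar P\cdot z\big),\\
V_k(w,s)&=\delta_k^{-2}\big(V(\bar w+\delta_kw,\delta_k^2s)-V(\bar w,0)-\delta_k\bar P\cdot w\big).
\end{align*}
The traces $U_k(\cdot,0)$ and $V_k(\cdot,0)$ converge locally uniformly to $Q(z)=\frac12\mathsf Xz\cdot z$ and $\frac12\mathsf Yw\cdot w$. Along a subsequence, $U_k$ and $-V_k$ hypo-converge on $\R^N\times[0,\infty)$ to some $U_0$ and $-V_0$. By Lemma~\ref{point}-$(i)$, the inequality
\begin{equation}\label{twin}
U_0(z,r)-V_0(w,s)\le\frac\alpha2|z-w|^2+K\alpha|r-s|
\end{equation}
holds with $U_k,V_k$ in place of $U_0,V_0$, on any compact set, for large $k$. Since $U_k(0)=V_k(0)=0$, the functions $U_0$ and $-V_0$ are locally bounded above and vanish at $0$. Using recovery sequences we get \eqref{twin} itself.

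The function $U_0$ may take the value $-\infty$. We have $U_0(\cdot,0)\ge Q$, possibly with strict inequality.

\step{b}{The Ventcell condition acts as a Neumann condition.}
Let $S_k$ be the linear map $(z,r)\mapsto(z,r/\delta_k)$ and let $\tau>0$ be small compared with $\eta$. We claim the following.

\smallskip
\emph{If $(P,\mu,A)\in J^{2,+}U_0(z_1,r_1)$, and if $r_1>0$ or $\mu<\lambda_0+\eta/2$, then}
\begin{equation}\label{claimU}
F_-\big(0,\mu,S_k(A+2\tau I)S_k\big)\le-\eta+C\tau\quad\text{for all large }k .
\end{equation}

\emph{If $(P,\mu,B)\in J^{2,-}V_0(w_1,s_1)$, and if $s_1>0$ or $\mu>\lambda_0-\eta/2$, then}
\begin{equation}\label{claimV}
F_+\big(0,\mu,S_k(B-2\tau I)S_k\big)\ge\eta-C\tau\quad\text{for all large }k .
\end{equation}

Let $\phi$ be the quadratic polynomial with value $U_0(z_1,r_1)$, gradient $(P,\mu)$ and Hessian $A+\tau I$ at $(z_1,r_1)$. Let $\mathcal N$ be the intersection of $\{r\ge0\}$ with a small closed ball centered at this point. We choose it so that $|\phi_r-\mu|\le\tau$ on $\mathcal N$, and $U_0<\phi$ on $\mathcal N$ except at the center. We define a test-function $\tilde\phi$ in two cases.

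\smallskip\emph{Case 1: $r_1>0$, or $r_1=0$ and $U_0(z_1,0)>Q(z_1)$.} Take $\tilde\phi=\phi$. By hypo-convergence, maximum points $(z_k,r_k)$ of $U_k-\tilde\phi$ on $\mathcal N$ tend to $(z_1,r_1)$, and $U_k(z_k,r_k)\to U_0(z_1,r_1)$. Since the traces converge to $Q$, we have $r_k>0$ for large $k$.

\smallskip\emph{Case 2: $r_1=0$ and $U_0(z_1,0)=Q(z_1)$.} Now $\phi(\cdot,0)$ touches $Q$ from above, and this remains true for every $\tau>0$. Hence $P=\mathsf Xz_1$, and the tangential block of $A$ equals $\mathsf X+E^2$ for a symmetric matrix $E$. Choose $\Theta\in C^2([0,\infty))$, vanishing near $0$, with $0\le\Theta''\le1$, and set
\[
\tilde\phi(z,r)=\phi(z,r)-\tfrac12|E(z-z_1)|^2+\Theta\big(|E(z-z_1)|\big).
\]
The Hessian of $\Theta(|\cdot|)$ lies between $0$ and $I$. Therefore
\begin{equation}\label{tphi}
D^2\tilde\phi\le A+\tau I,\qquad\tilde\phi_r=\phi_r,
\end{equation}
while
\begin{equation}\label{tphi0}
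\tilde\phi(z,0)=Q(z)+\frac\tau2|z-z_1|^2+\Theta\big(|E(z-z_1)|\big).
\end{equation}
We can take $\Theta(\theta)$ as close as we wish to $\theta^2/2$ on bounded sets. So we may assume that $U_0<\tilde\phi$ on the spherical part of $\partial\mathcal N$. At the center, $U_k-\tilde\phi\to0$. Hence, for large $k$, a maximum point $(z_k,r_k)$ of $U_k-\tilde\phi$ on $\mathcal N$ is not on the spherical part, and is a local maximum point in $\{r\ge0\}$.

Along the indices with $r_k=0$, \eqref{tphi0} and the convergence of the traces force $z_k\to z_1$. For large such $k$ we thus have $D^2_{zz}\tilde\phi(z_k,0)=\mathsf X+\tau I$, and
\begin{equation}\label{noBC}
-\tilde\phi_r+G_-(\mathsf X+\tau I)\ge-\mu+\lambda_0-C\tau>-\eta .
\end{equation}

\smallskip
In both cases, undoing the scaling gives the element $(\bar P+\delta_kD_z\tilde\phi,\ \tilde\phi_r,\ S_kD^2\tilde\phi S_k)$ of $J^{2,+}U(\bar z+\delta_kz_k,\delta_k^2r_k)$. The boundary alternative of Lemma~\ref{frozen} is excluded, either because $r_k>0$ or by \eqref{noBC}. By \eqref{tphi},
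\[
F_-\big(\delta_k^2r_k,\mu,S_k(A+\tau I)S_k\big)\le-\eta+C\tau .
\]
Young's inequality gives $A+\tau I\preceq_\beta A+2\tau I$ for some $\beta=\beta(A,\tau)$. After conjugation by $S_k$, this relation holds with $\beta\delta_k^{-2}$. We use \eqref{move} to pass from the height $\delta_k^2r_k$ to the height $0$. The argument of $\omega$ is $O(\delta_k^2)$, so \eqref{claimU} follows.

The proof of \eqref{claimV} is symmetric. By \eqref{lam0}, the analogue of \eqref{noBC} is
\[
-\tilde\phi_s+G_+(\mathsf Y-\tau I)\le-\mu+\lambda_0+\eta/4+C\tau<\eta .
\]

\step{c}{The Neumann doubling of variables.}
Let $\kappa>0$ be small and $\tau=\kappa/12$. On the set $|z|,|w|\le1$, $0\le r,s\le1$, we maximize $U_0(z,r)-V_0(w,s)-\Phi$, where
\[
\Phi=\frac\alpha2|z-w|^2+\lambda_0(r-s)+\frac\beta2(r-s)^2+\frac\kappa2\big(|z|^2+|w|^2\big)+\kappa\Big(r-\frac{r^2}2\Big).
\]
The maximum is nonnegative. By \eqref{twin}, at a maximum point,
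\[
\frac\beta2(r-s)^2+\frac\kappa2\big(|z|^2+|w|^2+r\big)\le(K\alpha+|\lambda_0|)\,|r-s| .
\]
Fix $\beta$ so large that $|z|,|w|,r,s<1$ there, and set $\lambda=\lambda_0+\beta(r-s)$. Then $\lambda\le\lambda_0$ if $r=0$, and $\lambda\ge\lambda_0$ if $s=0$.

We apply the Jensen--Ishii Lemma. Infinite values are harmless, since $U_0$ and $-V_0$ can be truncated from below at a very negative level. Approximating the resulting jets by true ones, we obtain $(P_1,\mu_1,A)\in J^{2,+}U_0$ and $(P_2,\mu_2,B)\in J^{2,-}V_0$, at points arbitrarily close to $(z,r)$ and $(w,s)$, with
\[
|\mu_1-\lambda|\le2\kappa,\qquad|\mu_2-\lambda|\le2\kappa,\qquad\operatorname{diag}(A,-B)\le D^2\Phi+\tau I .
\]
If $\kappa<\eta/4$, Step (b) applies to both jets. For spatial vectors with $\xi_N=\zeta_N$,
\[
(A+2\tau I)\xi\cdot\xi-(B-2\tau I)\zeta\cdot\zeta\le\alpha|\xi'-\zeta'|^2+2\kappa\big(|\xi'|^2+|\zeta'|^2\big)-\frac\kappa2\xi_N^2 .
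\]
Let $X$ and $Y$ be the spatial blocks of $S_k(A+2\tau I)S_k-2\kappa I$ and $S_k(B-2\tau I)S_k+2\kappa I$. They satisfy the required matrix inequality as soon as $\kappa/(2\delta_k^2)\ge R$. By \eqref{claimU} and \eqref{claimV}, for large $k$,
\[
F_-(0,\lambda,X)\le-\eta+C\kappa,\qquad F_+(0,\lambda,Y)\ge\eta-C\kappa .
\]
We choose $\kappa$ with $C\kappa\le\eta/2$. Since $\lambda$ does not depend on $k$, the proof is complete.
\end{proof}

\section{Proof of \LCR{} under Tangential Continuity}\label{case1}

Assume \hyp{Tan} and take $\psi=\psi_1$, with $K$ as in Lemma~\ref{smooth}. It is enough to find, for every large $\alpha$, some $s,\lambda,Z,Y$ with
\begin{equation}\label{goal}
F_-(s,\lambda,Z)\le-\eta/4,\qquad F_+(s,\lambda,Y)\ge\eta/4,\qquad Z\preceq^T_{2\alpha}Y .
\end{equation}
Indeed, \hyp{Tan} with $a=\bar a$ then gives $\eta/2\le\omega(10\alpha\varrho^2)=o(1)$, a contradiction. If $\bar r=\bar s=0$, \eqref{goal} follows from Proposition~\ref{corner}.

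\step{a}{The other positions of the maximum point.}
In the remaining cases we find $r,s,\lambda,X,Y$ and $\beta\ge\alpha$ such that, with $q(\xi)=\alpha|\xi'|^2+\beta\xi_N^2$,
\begin{equation}\label{inter}
\begin{gathered}
F_-(r,\lambda,X)\le-\eta/2,\qquad F_+(s,\lambda,Y)\ge\eta/2,\qquad X\xi\cdot\xi-Y\zeta\cdot\zeta\le q(\xi-\zeta),\\
|r-s|(1+|\bar P|+|\lambda|)+2\beta|r-s|^2=o(1).
\end{gathered}
\end{equation}
If $\bar r\ne\bar s$, this follows from Lemma~\ref{smooth} with $\lambda=\pm K\alpha$ and $\beta=\alpha$, because $\alpha|\bar r-\bar s|=o(1)$.

If $\bar r=\bar s>0$, we fix $\alpha$ and maximize
\[
U(z,r)-V(w,s)-\frac\alpha2|z-w|^2-\frac\beta2(r-s)^2-\pi,\qquad\pi=|z-\bar z|^4+|w-\bar w|^4+(r-\bar r)^4,
\]
on a small compact neighborhood of $(\bar z,\bar r,\bar w,\bar s)$. By Lemma~\ref{point}-$(i)$, a maximum point satisfies $\frac\beta2(r-s)^2+\pi\le K\alpha|r-s|$. Hence $\lambda=\beta(r-s)$ satisfies $|\lambda|\le2K\alpha$, and the point tends to $(\bar z,\bar r,\bar w,\bar s)$ as $\beta\to\infty$. In particular $r,s>0$, and the derivatives of $\pi$ tend to $0$. The Jensen--Ishii Lemma and Lemma~\ref{frozen} give \eqref{inter} if $\beta=\beta(\alpha)$ is large enough.

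\step{b}{Bringing the two points to the same height.}
Since $X\xi\cdot\xi\le q(\xi)$, the formula
\[
Z\theta\cdot\theta=\max_\xi\big(X\xi\cdot\xi-2q(\xi-\theta)\big)
\]
defines a symmetric matrix, and $X\preceq_{2\beta}Z$. From $q(\xi-\zeta)\le2q(\xi-\theta)+2q(\theta-\zeta)$ we get $Z\theta\cdot\theta-Y\zeta\cdot\zeta\le2q(\theta-\zeta)$, so $Z\preceq^T_{2\alpha}Y$. Finally, \eqref{move} gives $F_-(s,\lambda,Z)\le-\eta/2+o(1)$. This proves \eqref{goal}.

\section{Proof of \LCR{} for Bellman--Isaacs Equations}\label{case2}

Assume \hyp{Fic} and take $\psi=\psi_2$. In this section, $C$ depends only on the constants in \hyp{Fic}. We multiply the two inequalities by different weights before subtracting them. The weights and the rotation used below are analytic counterparts of the time change and the rotation of Brownian motion used in the linear theory \cite{Wa}.

\step{a}{The basic inequality.}
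Suppose first that $\rho:=\bar r+\bar s>0$. Set
\[
m=\frac{\bar r-\bar s}\rho\in[-1,1],\qquad L=K\alpha e^{-\Lambda\psi(\bar r,\bar s)},\qquad\e=2\varrho+|\bar r-\bar s| .
\]
By Lemma~\ref{point}, $K\alpha/2\le L\le K\alpha$ for large $\alpha$, and $L\rho m^2$ and $L\e^2$ are $o(1)$. Also $1+|\bar P|\le\alpha\e$. A computation gives
\begin{gather*}
\lambda_1:=\psi_r=Lm(2-m),\qquad\lambda_2:=-\psi_s=Lm(2+m),\\
D^2\psi\,(\xi_N,\zeta_N)\cdot(\xi_N,\zeta_N)=\frac{2L}\rho\big((1-m)\xi_N-(1+m)\zeta_N\big)^2-\Lambda(\lambda_1\xi_N-\lambda_2\zeta_N)^2 .
\end{gather*}
Apply Lemma~\ref{smooth}. Choose $i$ almost optimal in the inequality for $F_+$, and then $j$ almost optimal in the one for $F_-$. For this pair $(i,j)$,
\begin{align*}
\bar a-\Tr(\sigma_1{}^t\sigma_1X)-b_1\cdot(\bar p,\lambda_1)-f_1&\le-\eta/4,\\
\bar a-\Tr(\sigma_2{}^t\sigma_2Y)-b_2\cdot(\bar p,\lambda_2)-f_2&\ge\eta/4 .
\end{align*}
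The indices $1,2$ denote values at two points of heights $\bar r,\bar s$, at distance at most $\e$. Let $n_1,n_2$ be the last rows of $\sigma_1,\sigma_2$, and let $\beta_1,\beta_2$ be the last components of $b_1,b_2$. For type (E), we replace $\sigma_2$ by $\sigma_2O$, with $O$ orthogonal and $|O-I|\le C\e$, so that $n_1/|n_1|=n_2/|n_2|$.

Define the weights
\[
(\theta_1,\theta_2)=
\begin{cases}
\big((1+m)/|n_1|,\ (1-m)/|n_2|\big)&\text{for type (E)},\\[1mm]
\big(\sqrt{(1-\varsigma m)/|\beta_1|},\ \sqrt{(1+\varsigma m)/|\beta_2|}\,\big)&\text{for type (T)},\\[1mm]
(1,1)&\text{for type (C)},
\end{cases}
\]
where $\varsigma=\pm1$ is the common sign of $\beta_1$ and $\beta_2$. In all cases $C^{-1}\le\theta_1+\theta_2\le C$ and $|\theta_1-\theta_2|\le C(|m|+\e)$.

Multiply the two inequalities by $\theta_1^2$ and $\theta_2^2$ and subtract. Apply the matrix inequality of Lemma~\ref{smooth} to corresponding columns of $\theta_1\sigma_1$ and $\theta_2\sigma_2$. The tangential second-order terms are at most $C\alpha(|\theta_1-\theta_2|+\e)^2$. The terms containing $\bar a$, $\bar p$ or $f$ are at most $C\alpha\e(|\theta_1-\theta_2|+\e)+o(1)$. Hence
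\begin{equation}\label{basic}
\eta/C\le C\alpha(\theta_1-\theta_2)^2+I_1-I_2+I_3+o(1),
\end{equation}
where
\begin{gather*}
I_1=\frac{2L}\rho\big|(1-m)\theta_1n_1-(1+m)\theta_2n_2\big|^2,\qquad I_2=\Lambda\big|\lambda_1\theta_1n_1-\lambda_2\theta_2n_2\big|^2,\\
I_3=\theta_1^2\beta_1\lambda_1-\theta_2^2\beta_2\lambda_2 .
\end{gather*}

\step{b}{Type \textup{(E)}.}
Here $I_1=0$. Since $(1+m)\lambda_1-(1-m)\lambda_2=2Lm^2$, we have $I_2=4\Lambda(Lm^2)^2$. Moreover $I_3\le CL|m|(|m|+\e)$. If $K\ge2$, then $\alpha\le L$ and \eqref{basic} yields
\[
\eta/C\le CLm^2-4\Lambda(Lm^2)^2+o(1)\le\frac{C^2}{16\Lambda}+o(1).
\]
This is impossible if $\Lambda$ has been fixed large enough in terms of $\eta$ and $C$.

\step{c}{Types \textup{(T)} and \textup{(C)}.}
Since $(1-m)\bar r=(1+m)\bar s\le\rho/2$, for both types
\[
I_1\le CL\rho\big((\theta_1-\theta_2)^2+\e^2\big).
\]
For type (T),
\[
I_3=\varsigma Lm\big[(1-\varsigma m)(2-m)-(1+\varsigma m)(2+m)\big]=-(4+2\varsigma)Lm^2\le-2Lm^2 .
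\]
Thus $\eta/C\le(C\alpha+CL\rho-2L)m^2+o(1)$. As $\rho=o(1)$, this is impossible if $K\ge2C$.

For type (C), we use $\bar r\lambda_1-\bar s\lambda_2=L\rho m^2$ and $|\bar s\lambda_2|\le3L\e$ to get
\[
I_3=\hat b_1(\bar r\lambda_1-\bar s\lambda_2)+(\hat b_1-\hat b_2)\bar s\lambda_2\le CL\rho m^2+CL\e^2=o(1).
\]
Since $\theta_1=\theta_2$, \eqref{basic} gives $\eta/C\le o(1)$, again a contradiction.

\step{d}{The case $\bar r=\bar s=0$.}
We repeat Step (a) with Proposition~\ref{corner} in place of Lemma~\ref{smooth}, taking $m=0$ and $\lambda_1=\lambda_2=\lambda$. For all three types $\theta_1n_1=\theta_2n_2$, so the matrix inequality of the proposition applies to the columns. We obtain
\[
\eta/C\le-R|\theta_1n_1|^2+\lambda(\theta_1^2\beta_1-\theta_2^2\beta_2)+o(1).
\]
For types (T) and (C), the first two terms vanish. For type (E), their sum is at most $-R+C|\lambda|$, which is nonpositive if we take $R=C|\lambda|$. This is the last contradiction. With Proposition~\ref{loc}, it completes the proof of Theorem~\ref{main}.

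\section{The Counterexamples}\label{counter}

We now prove Theorem~\ref{false}, writing $y=x_N$. Each $G$ below has constant coefficients. Each $F$ is either a Bellman operator with bounded Lipschitz coefficients, or a first-order Hamiltonian which is Lipschitz in $p$ and has Lipschitz constant $C(1+|p|)$ in $(x,t)$. So \hyp{Gen} and \hyp{Cont} hold.

The first example uses infinitely many grazing contacts with the boundary, as do the smooth nonuniqueness examples of impact mechanics; see \cite{Bal}. The other two are suggested by the nonuniqueness for $dX=|X|^{1/2}dB$ in dimension at least two; see \cite{WY}.

\subsection{A smooth linear problem}

The functions below depend only on $x=x_1$, $y$ and $t$. Let $t_n=1-1/n$ for $n\ge1$, and let $I_n^+,I_n^-$ be the first and second open halves of $(t_n,t_{n+1})$. Rescaling a fixed bump function, choose smooth $\chi_n^\pm$ of integral $1$, positive on $I_n^\pm$ and zero elsewhere. Set
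\[
k_n(x)=(-1)^n2^{-n-1}\sin x,\qquad c(x,t)=\sum_{n\ge1}\Big(2^{-n}\chi_n^+(t)-\big(2^{-n}-k_n(x)\big)\chi_n^-(t)\Big).
\]
Each derivative of $\chi_n^\pm$ grows polynomially in $n$, so $c$ is smooth and bounded with all its derivatives. It is positive and independent of $x$ on $I_n^+$, negative on $I_n^-$, and zero for $t\ge1$.

\step{a}{The solution for $t<1$.}
Let $P_s=e^{s\partial_x^2}$ be the heat semigroup, and let $u_1(x,y)=\sin^2x$ for $y\ge0$. Given $u_n$ on $\{y\ge0\}$, put $g_n=u_n(\cdot,0)$ and extend $u_n$ by $u_n(x,-s)=P_sg_n(x)$ for $s>0$. Define, for $y\ge0$,
\[
u(x,y,t)=u_n\Big(x,\ y-\int_{t_n}^tc(x,\tau)\,d\tau\Big)\quad(t_n\le t\le t_{n+1}),\qquad u_{n+1}=u(\cdot,\cdot,t_{n+1}).
\]
Then $u$ is continuous for $t<1$ and $0\le u\le1$. It is constant along characteristics, so it solves the equation inside the domain.

For $t\in I_n^+$, $u$ is smooth near the boundary and $-u_y-u_{xx}=0$ there. For $t\in I_n^-$, the backward characteristic from a boundary point lies in the domain. Differentiating a test-function along it gives the required inequality for the equation.

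The endpoints $t^*$ of these intervals are treated as usual, by adding $\pm\gamma/(t^*-t)$ to the test-function and letting $\gamma\to0$. This term has the right sign in the equation and does not appear in the boundary condition.

\step{b}{Loss of continuity at $t=1$.}
We have $u_{n+1}(x,y)=u_n(x,y-k_n(x))$ for $y\ge0$, and $k_{n-1}=-2k_n$. Hence, for $n\ge2$,
\[
g_{n+1}(x)=
\begin{cases}
(P_{|k_n(x)|}\,g_n)(x)&\text{if }k_n(x)\ge0,\\
(P_{|k_n(x)|}\,g_{n-1})(x)&\text{if }k_n(x)<0 .
\end{cases}
\]
By induction, $g_n(0)=0$, and $g_n>0$ wherever $\sin x\ne0$. So $m_n:=\min\{g_n(x):|\sin x|\ge4^{-n}\}$ is positive.

If $|\sin x|\ge4^{-n-1}$, then $s=|k_n(x)|$ lies in $[8^{-n-1},1]$. The periodic heat kernel is at most $Cs^{-1/2}$. It therefore gives mass at most $C4^{-n}8^{n/2}=C2^{-n/2}$ to the set $\{|\sin|<4^{-n+1}\}$. Thus
\[
m_{n+1}\ge(1-C2^{-n/2})\min(m_n,m_{n-1}),
\]
and $m:=\inf_nm_n>0$.

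Extend $u$ to $t\ge1$, independently of time, by its upper limit and by its lower limit at $(x,y,1)$. Call the two extensions $\overline u$ and $\underline u$. They are a subsolution and a supersolution: for $t>1$ because $c=0$, and at $t=1$ by the endpoint argument above. They have the same initial data, but
\[
\overline u(0,0,1)\ge m>0=\underline u(0,0,1).
\]
So \SCR{} fails.

Finally, Corollary~\ref{cor}-$(i)$ applies on each interval $I_n^\pm$, where $c\ne0$. A bounded continuous solution with initial data $\sin^2x$ would therefore equal $u$ for $t<1$. This is impossible, since $u$ has no limit at $(0,0,1)$.

\subsection{A continuum of continuous solutions}

Let $N=3$ and $r=|x'|$. Set
\[
H(P)=2(P-1)^+-4(P-2)^+,\qquad F_0(x,p)=r\,p_3+H(|p'|),
\]
\[
S(c,P)=P(P+c-2)-2\big((P-2)^+\big)^2 .
\]
For $P\ge1$ we have $S_P=c+H(P)$ and $S_c=P$. For $\gamma\in[0,1]$, let
\[
D_\gamma=\{(c,P):\gamma\le c\le1,\ P\ge2-c,\ S(c,P)\ge0\}.
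\]
Write $S=A^2-B^2$, where $A=\sqrt{P(P+c-2)}$ is concave and $B=\sqrt2(P-2)^+$ is convex. This shows that the compact set $D_\gamma$ is convex and that $\sqrt S$ is concave on it. For fixed $c$, its section is an interval whose endpoints are simple zeros of $S(c,\cdot)$. Define the continuous function
\begin{equation}\label{wg}
w^\gamma(x,t)=\min_{(c,P)\in D_\gamma}\Big(ct+Pr-2\sqrt{y\,S(c,P)}\Big).
\end{equation}
If $y>0$, a minimizer has $S>0$, because $\sqrt S$ has infinite slope at the endpoints. Therefore
\begin{equation}\label{foc}
r\sqrt{S/y}=c+H(P).
\end{equation}
We check that $w^\gamma$ solves \eqref{Eqn}--\eqref{Vbc} with $F_0$ and $G=-\lambda_{\max}$.

\step{a}{Points with $r>0$, $y>0$.}
The derivative in $(t,x',y)$ of any test-function is a convex combination of the vectors $(c,Px'/r,-\sqrt{S/y})$ associated with minimizers. The minimizers form a convex set on which $\sqrt S$ is affine. So this derivative is itself such a vector, and \eqref{foc} is the equation.

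\step{b}{Points with $r=0$, $y\ge0$.}
Since $P\ge1$, we have $w^\gamma(x',y,t)\ge w^\gamma(0,y,t)+|x'|$, and no test-function touches from above. Choose a minimizer with $c+H(P)\ge0$: use \eqref{foc} if $y>0$, and $(c,P)=(\gamma,2-\gamma)$ if $y=0$. A test-function $\phi$ touching from below has $\phi_t=c$ and $|D_{x'}\phi|\le P$. Since $H\ge\min(0,H(P))$ on $[0,P]$, we get $\phi_t+F_0\ge0$.

\step{c}{Points with $r>0$, $y=0$.}
The trace of $w^\gamma$ is $\min_{\gamma\le c\le1}(ct+(2-c)r)$. Any test-function thus has $\phi_t=c$ and $D_{x'}\phi=(2-c)x'/r$ for some $c\in[\gamma,1]$. Since $c+H(2-c)=2-c$,
\[
(\phi_t+F_0)+r\big(-\phi_y-\lambda_{\max}(D^2_{x'x'}\phi)\big)=2-c-r\lambda_{\max}(D^2_{x'x'}\phi).
\]
If $\phi$ touches from above, differentiating twice along the circle $|x'|=r$ shows that the right-hand side is nonpositive. If $\phi$ touches from below, it also touches $ct+(2-c)r$ from below on the boundary, and the right-hand side is nonnegative. In each case, one of the two terms on the left has the required sign.

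\step{d}{Conclusion.}
If $y>0$ and a minimizer in \eqref{wg} has $c<1$, differentiating in $c$ gives $t\ge P\sqrt{y/S}$. Since $S\le P^2$ and $c+H(P)\le2P$, this and \eqref{foc} imply $y\le t^2$ and $r\le2t$. So $w^\gamma=w^1=t+w^1(\cdot,0)$ outside $\{r\le2t,\ y\le t^2\}$. All the $w^\gamma$ therefore have the same initial data, whereas $w^\gamma(0,t)=\gamma t$.

It remains to cut off. Let $\mathcal K=\{r\le2,\ 0\le y\le1\}$. Take nonnegative $\chi_1,\chi_2\in C_c^\infty(\R^3)$, with $\chi_1=1$ near $\mathcal K$ and $\chi_2=1$ near the support of $\chi_1$. Set
\[
F=-1+\chi_1(x)(1+F_0),\qquad u^\gamma=t+\chi_2(x)(w^\gamma-t).
\]
Nothing changes near $\mathcal K$. Outside $\mathcal K$, for $t<1$, test-functions have $\phi_t=1$, so $\phi_t+F=\chi_1(\phi_t+F_0)$. Hence the $u^\gamma$, $0\le\gamma\le1$, are distinct bounded continuous solutions with the same initial data.

\subsection{A coercive second-order Bellman equation}

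Again $N=3$, $r=|x'|$ and $t<1$. Let $0\le\chi\le1$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $r,t>0$ set
\[
u=\chi(r)\Big(r+\frac t4\big((1-\xi)^+\big)^2\Big),\qquad\xi=\frac y{tr},
\]
and extend $u$ by upper semicontinuity. Then $u(\cdot,0)=\chi(r)r$. On the axis $r=0$, we have $u=t/4$ if $y=0$ and $u=0$ otherwise. No test-function touches $u$ from above on the axis, because of the term $r$.

For $0<r\le1$ and $\xi<1$, direct computation gives
\begin{gather*}
u_t+ru_y=-\tfrac14(1-\xi)^2,\qquad u_t\le\tfrac14,\qquad|Du|\le1+\frac1r,\\
\Delta u=\frac1r+\frac{t(2\xi^2-\xi)}{2r^2}+\frac1{2tr^2}\ge\frac1r,
\end{gather*}
and $-u_y-\Delta_{x'}u=-1/(2r)$ on $\{y=0\}$. For $r\ge1$ and $\xi<1$, the derivatives $u_t$, $Du$ and $D^2_{x'x'}u$ are bounded, and $u_{yy}\ge0$. Where $\xi\ge1$, a test-function touching $u$ from above also touches $\chi(r)r$, which is a classical subsolution off the axis for large $C$. So $u$ is a subsolution if $C$ is large.

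Let $v=0$ on the axis and $v=2+2Ct$ elsewhere, and let $\phi$ touch $v$ from below. On the axis, $\phi_t=0$ and $F\ge0$. Off the axis, $\phi_t=2C$, so $\phi_t+F\ge0$ whenever $\phi_y\ge-C$. The case $\phi_y<-C$ can only occur on the boundary, and then $-\phi_y-\Delta_{x'}\phi-C\ge0$. Thus $v$ is a supersolution.

We have $u\le v$ at $t=0$, but $u(0,t)=t/4>0=v(0,t)$ for $t>0$. This completes the proof of Theorem~\ref{false}.

\section{Further Remarks and Open Questions}\label{open}

\subsection*{The scope of the hypotheses}
We do not claim that \hyp{Tan} or \hyp{Fic} is necessary for a given equation. Normally elliptic Bellman--Isaacs operators satisfy \hyp{Fic}, but a general operator satisfying \hyp{NSE} need not satisfy either hypothesis. For such operators, the second-order theorem of \cite{BC}, which we have not used, is complementary to Theorem~\ref{main}.

\subsection*{Changes of type}
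In Theorem~\ref{false}-$(i)$, the normal drift vanishes to infinite order. We do not know whether \SCR{} holds for linear problems with real-analytic coefficients. Nor do we know whether it holds when $|\sigma_N|+|b_N|>0$ but the type changes from (E) to (T). Proposition~\ref{corner} is available in both situations.

\subsection*{Continuous solutions in dimension two}
The example of Theorem~\ref{false}-$(ii)$ uses two tangential space variables. For $N=2$, we do not know whether bounded continuous solutions are unique under \hyp{Gen} and \hyp{Cont} alone.

\begin{thebibliography}{99}

\bibitem{Bal} P. Ballard, The dynamics of discrete mechanical systems with perfect unilateral constraints, \emph{Arch. Ration. Mech. Anal.} 154 (2000), 199--274.

\bibitem{Ba} G. Barles, Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications, \emph{J. Differential Equations} 154 (1999), 191--224.

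\bibitem{BC} G. Barles and E. Chasseigne, Some comparison results for first-order Hamilton--Jacobi equations and second-order fully nonlinear parabolic equations with Ventcell boundary conditions, arXiv:2405.01899.

\bibitem{Ca} P. Cattiaux, Stochastic calculus and degenerate boundary value problems, \emph{Ann. Inst. Fourier} 42 (1992), 541--624.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{FIM1} N. Forcadel, C. Imbert and R. Monneau, Coercive Hamilton--Jacobi equations in domains: the twin blow-ups method, \emph{C. R. Math.} 362 (2024), 829--839.

\bibitem{FIM2} N. Forcadel, C. Imbert and R. Monneau, The twin blow-up method for Hamilton--Jacobi equations in higher dimension, \emph{ESAIM Control Optim. Calc. Var.} 31 (2025), article 12.

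\bibitem{Is} H. Ishii, Fully nonlinear oblique derivative problems for nonlinear second-order elliptic PDE's, \emph{Duke Math. J.} 62 (1991), 633--661.

\bibitem{Li} P.-L. Lions, Neumann type boundary conditions for Hamilton--Jacobi equations, \emph{Duke Math. J.} 52 (1985), 793--820.

\bibitem{OR} O. A. Oleinik and E. V. Radkevich, \emph{Second Order Equations with Nonnegative Characteristic Form}, Plenum Press, 1973.

\bibitem{TW} S. Takanobu and S. Watanabe, On the existence and uniqueness of diffusion processes with Wentzell's boundary conditions, \emph{J. Math. Kyoto Univ.} 28 (1988), 71--80.

\bibitem{Wa} S. Watanabe, On stochastic differential equations for multi-dimensional diffusion processes with boundary conditions, \emph{J. Math. Kyoto Univ.} 11 (1971), 169--180.

\bibitem{WY} S. Watanabe and T. Yamada, On the uniqueness of solutions of stochastic differential equations II, \emph{J. Math. Kyoto Univ.} 11 (1971), 553--563.

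\end{thebibliography}

\end{document}
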